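\documentclass[12pt,a4paper]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }
\begin{document}

\title{Lanczos' Law of Motion --- The Sharp Sobolev Threshold for Free Fall in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two results on free fall in rough gravitational fields are proved. First, if the connection is bounded in $L^p$, $p>6$, and the Ricci tensor in $L^{p/2}$, then the modes of the field shorter than $\la$ give a freely falling massive particle a net impulse $O(\la^{1-6/p})$. Every timelike geodesic is therefore stable under uniform limits of such fields, although their connections need not converge. Second, this fails at $p=6$: there are exact vacuum metrics, bounded in $W^{1,6}$ and converging uniformly to the Minkowski metric, with geodesics that converge to a uniformly accelerated world line.
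\end{abstract}

Cornelius Lanczos obtained the law of motion of a particle from Einstein's equations by turning the moving force into a boundary integral, in ``The Dynamics of a Particle in General Relativity'', \emph{Physical Review} {\bf 59}, 813 (1941). In his law only the field \emph{external} to the particle acts on it. M. Sachs, in ``Cornelius Lanczos --- Discoveries in the Quantum and General Relativity Theories'', \emph{Annales Fond. Louis de Broglie} (2002), raises two objections: the derivation imposes a static condition, and a continuous field has no surface that separates inside from outside. Without such a surface, the natural substitute for the external field is the total field with its fine structure smoothed away. One must then ask whether matter that falls freely in the true field also falls freely in the smoothed one.

Later work has removed the static condition, but it assumes that the surrounding connection converges. J. Ehlers and R. Geroch, ``Equation of Motion of Small Bodies in Relativity'', gr-qc/0309074, require $C^1$ convergence of the metrics. [See also R. Geroch and J. O. Weatherall, ``The Motion of Small Bodies in Space-time'', arXiv:1707.04222, and S. Yang, ``On the Geodesic Hypothesis in General Relativity'', arXiv:1209.3985.] Strong self-fields are allowed by S. Gralla and R. Wald, ``A Rigorous Derivation of Gravitational Self-force'', \emph{Classical and Quantum Gravity} {\bf 25}, 205009 (2008), and by P. Hintz, ``Gluing Small Black Holes along Timelike Geodesics I'', arXiv:2306.07409, but there the metrics converge smoothly away from the world line.

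For geodesics themselves, the standard stability theorem again assumes $C^1$ convergence [M. Kunzinger, A. Ohanyan, B. Schinnerl and R. Steinbauer, arXiv:2110.09176, Corollary 2.6]. The closest result that I know below this level is by M. Reintjes and B. Temple, ``On Weak Solutions to the Geodesic Equation in the Presence of Curvature Bounds'', arXiv:2306.04868. In four dimensions they treat a general connection in $L^p$, $p>8$, whose \emph{full Riemann tensor} lies in $L^{p/2}$, and obtain its geodesics as limits along a specially constructed smoothing. None of these results covers short gravitational waves, for which the connection oscillates and the Weyl tensor is unbounded. That is the setting of G. Burnett, ``The High-Frequency Limit in General Relativity'', \emph{Journal of Mathematical Physics} {\bf 30}, 90 (1989), reviewed by C. Huneau and J. Luk in arXiv:2404.07659. S. Green and R. Wald, arXiv:1407.8084, stress that two metrics which are close, but whose derivatives are not, can have very different geodesics.

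In this note I consider uniformly convergent metrics whose connections are bounded in $L^p$ and whose Ricci tensors are bounded in $L^q$. I show that timelike geodesics are always stable \emph{if and only if} $p>6$ and $q>3$, and that the condition $p>6$ is needed even in vacuum.

\section{A Law of Motion in Rough Fields}

Let $B\Subset B'$ be coordinate balls in $\mathbb R^4$, and let $\chi\in C_c^\infty(B')$ equal 1 near $\bar B$. Let $\varphi$ be a real Schwartz function whose Fourier transform has compact support and equals 1 near the origin. For a kernel $K$ put $K_\la=\la^{-4}K(\cdot/\la)$, where $\la=1,\frac12,\frac14,\dots$ The smoothed field is $g^{(\la)}=\varphi_\la*(\chi g)$. The signature is $(-+++)$.

\medskip\noindent{\bf Theorem 1.} \emph{Let $6<p<\infty$ and $\theta=1-6/p$. Let $g$ be a smooth Lorentz metric on $B'$ with}
$$
|g|+|g^{-1}|+\|\pa g\|_{L^p}+\|\Ric(g)\|_{L^{p/2}}\le\Lambda,\qquad g^{00}\le-1/\Lambda. \eqno(1)
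$$
\emph{Let $\gamma:[0,T]\to B$ be a timelike geodesic, parametrized by proper time, whose velocity satisfies $|u|\le\Lambda$. Then for all $\tau_1,\tau_2$ and $\la$,}
$$
\Big|\,g_{\mu\nu}u^\nu\Big|_{\tau_1}^{\tau_2}-\frac12\int_{\tau_1}^{\tau_2}\pa_\mu g^{(\la)}_{\alpha\beta}\,u^\alpha u^\beta\,d\tau\,\Big|\le C\la^{\theta}, \eqno(2)
$$
$$
|u(\tau_2)-u(\tau_1)|\le C|\tau_2-\tau_1|^{\theta/2}, \eqno(3)
$$
\emph{where $C$ depends only on $p,\Lambda,B,B',\chi,\varphi$.}

\medskip
Equation (2) is Lanczos' law, with $g^{(\la)}$ as the external field. It involves no static condition, no gauge condition and no bound on the Weyl tensor. The proof keeps his idea of turning the force into a boundary term, but the boundary now consists of the two ends of the world line. Below, $\ls$ denotes an inequality up to a constant of the same kind as $C$.

\step{The field equations with frozen coefficients.}
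Put $f=\chi g$ and $\hat m=\tilde\chi g^{-1}$, where $\tilde\chi\in C_c^\infty(B')$ equals 1 on the support of $\chi$. For a symmetric matrix $m$ define
$$
(\mathcal L_mf)_{\mu\nu}=m^{\alpha\beta}(\pa_\alpha\pa_\mu f_{\beta\nu}+\pa_\alpha\pa_\nu f_{\beta\mu}-\pa_\alpha\pa_\beta f_{\mu\nu}-\pa_\mu\pa_\nu f_{\alpha\beta}).
$$
Then $\mathcal L_{\hat m}f=2\chi\Ric+O(1+|\pa g|^2)$, with support in $B'$. Hence, for every constant $m$,
$$
\mathcal L_mf=\sigma+\pa\big((m-\hat m)\pa f\big), \eqno(4)
$$
with contractions suppressed. Here $\sigma$ does not depend on $m$, and $\|\sigma\|_{L^{p/2}}\ls1$.

Let $m=g^{-1}$ and $v=u$ be the values at some point of $\gamma$. By (1), such pairs lie in a fixed compact set on which $e^{\alpha\beta}=m^{\alpha\beta}+2v^\alpha v^\beta$ is positive definite. Writing a subscript $v$ for contraction with $v$, one has
$$
e^{\alpha\beta}\pa_\alpha\pa_\beta f_{vv}=-(\mathcal L_mf)_{vv}+\pa_v\big(2m^{\alpha\beta}\pa_\alpha f_{\beta v}-m^{\alpha\beta}\pa_vf_{\alpha\beta}+2\pa_vf_{vv}\big).
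$$
The operator on the left is elliptic. Let $\Pi_\la$ be convolution with $\varphi_{\la/2}-\varphi_\la$, whose Fourier transform is supported in an annulus. Apply $\pa_\mu\Pi_\la$, divide by the elliptic symbol and use (4). The result is
$$
\pa_\mu\Pi_\la f_{vv}=\pa_v\Psi+\la K'_\la*\sigma+K''_\la*\big((m-\hat m)\pa f\big),\qquad \Psi=\la K_\la*\pa f. \eqno(5)
$$
The Schwartz kernels $K,K',K''$ depend smoothly on $(m,v)$.

\step{The size of the field along the curve.}
Cut $[0,T]$ at the multiples of $\la$ into intervals $J$. Let $x_J,m_J,v_J$ be the values of $\gamma,g^{-1},u$ at the left end of $J$, and let $\omega_J$ be the oscillation of $u$ on $J$. With $G=|\pa f|+|\pa\hat m|+|\sigma|^{1/2}$, put
$$
A_J=\la\Big(\la^{-4}\int G(y)^p\,\big(1+|y-x_J|/\la\big)^{-2}\,d^4y\Big)^{1/p}.
$$
Since $(u^0)^2\ge-g^{00}\ge1/\Lambda$, one has $T\ls1$, and the time coordinates of the $x_J$ are spaced by at least $\Lambda^{-1/2}\la$. The weights therefore have a bounded sum over $J$, and $\sum A_J^p\ls\la^{p-4}$. There are $O(1/\la)$ intervals, so H\"older's inequality gives
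$$
\max_JA_J\ls\la^{1-4/p},\qquad \sum_JA_J^2\ls\la^\theta. \eqno(6)
$$
On $\gamma(J)$, a rapidly decreasing kernel at scale $\la$ gives $O(A_J/\la)$ when convolved with $G$, and $O(A_J^2/\la^2)$ when convolved with $G^2$. Morrey's inequality gives
$$
|\hat m(y)-m_J|\ls A_J\,(1+|y-x_J|/\la).
$$

\step{The impulse due to one scale.}
Use (5) on $J$ with $(m,v)=(m_J,v_J)$, and call the potential $\Psi_J$. On $\gamma(J)$ the last two terms of (5) are $O(A_J^2/\la)$, and
$$
|\Psi_J|+\la|\pa\Psi_J|+\la|\pa\Pi_\la f|\ls A_J .
$$
Replacing $v_J$ by $u$ in the other two terms, one finds
$$
\pa_\mu\Pi_\la f_{\alpha\beta}\,u^\alpha u^\beta=\frac{d}{d\tau}\Psi_J(\gamma)+O\big(\la^{-1}A_J(A_J+\omega_J)\big).
$$
From $J$ to the next interval the parameters $(m,v)$ change by $O(A_J+\omega_J)$. The two potentials thus differ by $O(A_J(A_J+\omega_J))$ at the common end point, and the boundary terms telescope. For any interval $I\subset[0,T]$,
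$$
\Big|\int_I\pa_\mu\Pi_\la f_{\alpha\beta}\,u^\alpha u^\beta d\tau\Big|\ls\max_JA_J+\sum_JA_J(A_J+\omega_J), \eqno(7)
$$
where $J$ runs over the intervals that meet the interior of $I$.

\step{The sum over scales.}
The geodesic equation reads
$$
\frac d{d\tau}(g_{\mu\nu}u^\nu)=\frac12\pa_\mu f_{\alpha\beta}\,u^\alpha u^\beta,\qquad f=g^{(\la)}+\sum_{\la'\le\la}\Pi_{\la'}f,
$$
and the series converges in $C^1$ because $f$ is smooth. On $J$, the impulse of $g^{(\la)}$ and the oscillation of $g^{-1}$ are both $O(A_J)$. Writing $J'$ for the intervals at scale $\la'$, (7) gives
$$
\omega_J\ls\sum_{\la'\le\la}\Big\{\Big(\sum_{J'\subset J}A_{J'}^2\Big)^{1/2}+\sum_{J'\subset J}A_{J'}(A_{J'}+\omega_{J'})\Big\}.
$$
Let $W_\la=(\sum_J\omega_J^2)^{1/2}$. By (6) and the Cauchy--Schwarz inequality,
$$
W_\la\ls\la^{\theta/2}\Big(1+\sup_{\la'\le\la}W_{\la'}\Big).
$$
The supremum is finite because $u$ is smooth. For $\la$ below a fixed constant it can be absorbed, so $W_\la\ls\la^{\theta/2}$. For larger $\la$ this bound is trivial. This proves (3). The right side of (7) is now $O(\la^{1-4/p}+\la^\theta)=O(\la^\theta)$, and summing over $\la'\le\la$ proves (2). \hfill$\square$

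\medskip\noindent{\bf Theorem 2.} \emph{Let smooth Lorentz metrics $g_n$ on an open set of $\mathbb R^4$ converge locally uniformly to a smooth Lorentz metric $g$. Let $\pa g_n$ be bounded in $L^p_{loc}$ and $\Ric(g_n)$ in $L^q_{loc}$, with $p>6$ and $q>3$. Let $\gamma$ be a unit timelike $g$-geodesic on $[0,T]$, and let $\gamma_n$ be unit timelike $g_n$-geodesics whose initial positions and velocities tend to those of $\gamma$. Then, for large $n$, $\gamma_n$ exists on $[0,T]$, and $\gamma_n\to\gamma$ in $C^1$.}

\medskip
To prove this, lower $p$ so that it is finite and $p/2\le q$. Cover $\gamma$ by finitely many balls on which, after a linear change of coordinates, (1) holds for all large $n$. Take $\Lambda>1+\max|\dot\gamma|$. By (3) and continuity, $\gamma_n$ stays in the first ball with $|u_n|\le\Lambda$ for a time independent of $n$. By (3) again, every subsequence has a further subsequence that converges there in $C^1$. The limit obeys (2) for the metric $g$. Letting $\la\to0$ shows that it is a $g$-geodesic, and hence that it is $\gamma$. The time step is uniform along $\gamma$, so finitely many steps cover $[0,T]$. \hfill$\square$

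\medskip
In particular, free fall commutes with Burnett's high-frequency limit of vacuum fields, in any gauge. The theorems also apply to each particle of self-gravitating dust or collisionless matter, since such particles follow geodesics of the total field. They do not treat stressed bodies or black holes, for which the works cited at the outset are still needed. The telescoping argument is modelled on the integral of L. C. Young, \emph{Acta Mathematica} {\bf 67}, 251 (1936). That a weak wave acts on a particle, on average, only at second order is familiar from ponderomotive theory. [See ``Average Nonlinear Dynamics of Particles in Gravitational Pulses'', arXiv:2005.01256.]

It is easy to see that $q>3$ is necessary. Take an accelerated timelike curve in Minkowski space, and a smooth function that vanishes on it and whose gradient there is minus the acceleration. Cut this function off at distance $\la$ from the curve, and call the result $\phi$. The curve is a geodesic of $e^{2\phi}\eta$. Moreover $|\phi|\ls\la$, $|\pa\phi|\ls1$ and $|\pa^2\phi|\ls1/\la$, on a tube of volume $O(\la^3)$. So the Ricci tensor is bounded in $L^3$ as $\la\to0$. The necessity of $p>6$ lies deeper.

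\section{A Failure of the Law in Empty Space}

\noindent{\bf Theorem 3.} \emph{There are an open set $U\subset\mathbb R^4$ and smooth Lorentz metrics $g_n$ on $U$, with $\Ric(g_n)=0$, that are bounded in $W^{1,6}(U)$ and converge to the Minkowski metric $\eta$ uniformly and in $W^{1,p}(U)$ for every $p<6$. They have timelike geodesics that converge in $C^1$ to a world line segment of constant nonzero acceleration.}

\medskip
The idea is to focus waves of length $\la$ on an accelerated world line, with amplitude of order $\la^{1/2}$ at the focus. Their energy tends to zero, but their attraction at a distance of order $\la$ from the focus does not. A particle that trails the focus at the right distance is towed along.

The attraction is that of the effective energy of R. Isaacson, \emph{Physical Review} {\bf 166}, 1272 (1968). The arrangement resembles the gravitational tractor of E. Lu and S. Love, \emph{Nature} {\bf 438}, 177 (2005). Guiding along a geodesic by linearized waves was found by I. Bialynicki-Birula and S. Charzy\'nski, ``Trapping and Guiding Bodies by Gravitational Waves Endowed with Angular Momentum'', arXiv:1810.02219. Here an exact solution must be controlled at its focus for about $1/\la$ periods.

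\step{Notation and equations.}
I use units in which the wavelength is $2\pi$. Fix a small $\ep>0$, let $L\in2\pi\mathbb N$ tend to infinity, and put
$$
a=\ep L^{-1/2}.
$$
Constants in $\ls$ and $O(\cdot)$ are now independent of $\ep$ and $L$, provided $L$ is large in terms of $\ep$. The coordinates are $x=(t,\mathbf x)$, with $0\le t\le4L$, $r=|\mathbf x|$ and $\rho=1+r$. Let $Z$ denote any of the $\pa_\alpha$ or of the rotations $x_i\pa_j-x_j\pa_i$, and let
$$
Df(t,\mathbf x)=L\,\big(f(t+2\pi,\mathbf x)-f(t,\mathbf x)\big),
$$
defined for $t\le4L-2\pi$. All these commute with $\Box=-\pa_t^2+\Delta$. I write $f=O_*(m)$ if $|Z^If|\ls m$ for each fixed $I$. For initial data only spatial $Z$ are meant.

Let $g=\eta+k$ in coordinates $y$, and $\Gamma_\mu=g_{\mu\nu}g^{\alpha\beta}\Gamma^\nu_{\alpha\beta}$. There is a standard identity
$$
\Ric_{\mu\nu}-\nabla_{(\mu}\Gamma_{\nu)}=-\tfrac12\big(g^{\alpha\beta}\pa_\alpha\pa_\beta k_{\mu\nu}-Q_{\mu\nu}\big), \eqno(8)
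$$
with $Q$ quadratic in $\pa k$. The reduced equations say that the right side vanishes. A solution of them is a vacuum metric in the domain of dependence of any region where its data obey the constraints and $\Gamma_\mu=0$ [Y. Choquet-Bruhat, \emph{Acta Mathematica} {\bf 88}, 141 (1952)].

To straighten the accelerated line, use the special conformal map
$$
y=\Omega\,\big(x-(x\cdot x)\beta\big),\qquad \Omega^{-1}=1-2\beta\cdot x+(\beta\cdot\beta)(x\cdot x),\qquad \beta=\ep^3L^{-1}e_3 .
$$
It pulls $\eta$ back to $\Omega^2\eta$ and is regular for $r\le32L$. It sends the line $r=0$ to a hyperbola of acceleration $2\ep^3/L$. Treat the ten components of $k$ as scalars and put $h=\Omega k$. Since $\Box_yk=\Omega^{-3}\Box_xh$, the reduced equations become, in the variables $x$,
$$
\Box_Hh\equiv\Box h+H^{\alpha\beta}\pa_\alpha\pa_\beta h=N. \eqno(9)
$$
Here $H$ vanishes when $h=0$, and $N$ is a quadratic form in $(\pa h,h/L)$. Both $H$ and the coefficients of $N$ are smooth in $\ep^3x/L$ and analytic in $h$. Equivalently,
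$$
\Box h=\pa_\alpha P^\alpha+S,\qquad P^\alpha=-H^{\alpha\beta}\pa_\beta h, \eqno(10)
$$
where $S$ has the same form as $N$.

\step{The wave and its initial data.}
Let $q(s)=\chi_1(s/L)\sin s$, where $\chi_1$ is an even cutoff supported in $1\le|s|\le5$ and equal to 1 on $2\le|s|\le4$. The function
$$
\psi=\big(q(t+r)-q(t-r)\big)/2r
$$
is a smooth wave, even in $t$, with $\psi,D\psi=O_*(1/\rho)$. It equals $\cos t\,\sin r/r$ for $|t-3L|+r\le L$. For $\xi\in\mathbb R^3$ put $W=\xi\times e_3$, $V=\xi\times W$ and
$$
\mathcal P_{ij}(\xi)=V_iV_j-|\xi|^2W_iW_j .
$$
This quartic symbol is transverse and traceless, and it is nonzero off the axis. Define the purely spatial tensor $k_1=a\mathcal P(\pa_y)(\Omega^{-1}\psi)$, and $h_1=\Omega k_1$. Then $\Box h_1=0$ and $h_1,Dh_1=O_*(a/\rho)$. For $|t-3L|+r\le L$,
$$
h_1=a\cos t\;\Theta(\mathbf x)+O_*(\ep^3a/\rho),\qquad \Theta=\mathcal P(\pa)\frac{\sin r}r . \eqno(11)
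$$
At large $r$ one has $\Theta=\mathcal P(\mathbf x/r)\sin r/r+O(r^{-2})$.

The slice $t=0$ is the slice $y^0=0$. There $k_1=O_*(a/L)$ is supported in $L\le r\le5L$. Since it is transverse and traceless, the scalar curvature $\bar R$ and the contracted Christoffel symbols of $\bar g=\delta+k_1$ are $O_*(a^2/L^2)$. I look for a scalar-flat metric $(1+\phi)^4\bar g$ on $r\le11L$, with $\phi=\Omega^{-1/2}\Delta_x^{-1}\sigma$. As $\Delta_y\phi=\Omega^{-5/2}\sigma$, the condition is
$$
\sigma=\Omega^{5/2}\big(\tfrac18\bar R\,(1+\phi)-(\Delta_{\bar g}-\Delta_y)\phi\big).
$$
For $\sigma$ supported in the annulus use the norm $\|\sigma\|=\sum_{|I|\le l}\|Z^I\sigma\|_{C^{1/2}}$, with any fixed $l$. Newton's kernel and the Schauder estimate on unit balls give
$$
|Z^I\phi|\ls L^2\|\sigma\|,\qquad \|\pa Z^I\phi\|_{C^{1,1/2}}\ls L\|\sigma\| .
$$
The part of the right side that is linear in $\sigma$ thus has norm $O(a)$. There is a unique solution, it is smooth, and $\sigma=O_*(a^2/L^2)$.

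Let $b$ be $(1+\phi)^4-1$, cut off at scale $L$ between $r=10L$ and $r=11L$. Take $g_{ij}=(1+b)\bar g_{ij}$, $k_{0\mu}=0$ and $\pa_0k_{ij}=\pa_0k_{00}=0$. Choose $\pa_0k_{0i}$ so that $\Gamma_\mu=0$, which gives
$$
\pa_0k_{0i}=-\tfrac12\pa_i\log(1+b)+O_*(a^2/L^2).
$$
These data have zero second fundamental form and obey the constraints for $r\le10L$. Also $H^{0\beta}=0$, and hence $P^0=0$, at $t=0$. In terms of $h$ the data are $h=(1+b)h_1+w_0$ and $\pa_th=w_1$, where
$$
w_0=O_*(a^2),\quad (\pa w_0,w_1)=O_*(a^2/L),\quad \|\pa Z^I(\pa w_0,w_1)\|_{L^2}\ls a^2L^{-1/2}. \eqno(12)
$$
The last bound uses the boundedness of $\pa^2\Delta^{-1}$ on $L^2$. While $h$ is small, it is supported in $r\le20L$.

\step{Norms.}
Let $R$ run over $1,2,4,\dots$, up to the first value beyond $20L$. The \emph{block} $R$ is the spacetime region $R/2\le r\le R$, or $r\le1$ if $R=1$. It is a union of \emph{shells} $j-1\le r\le j$, and the times $t\in2\pi\mathbb N$ cut each shell into \emph{cells}. Let $Y$ stand for $Z^I$, of weight $|I|$, or for $DZ^I$, of weight $|I|+2$. Define
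\begin{gather*}
[f]_R=L^{-1/2}R^{-3/2}\|f\|_{L^2(\text{block }R)},\\
n_j^l(f)=L^{-1/2}j^{-1}\sum_{\mathrm{wt}\,Y\le l}\|Yf\|_{L^2(\text{shell }j)},\\
\|f\|_R=\max_{R/2<j\le R}n_j^{12}(f)+\sum_{\mathrm{wt}\,Y\le14}[Yf]_R .
\end{gather*}
On a cell let $|f|_l=j^{-1}\sum_{|I|\le l}\|Z^If\|_{L^2}$. Uniformly in $j$, this is equivalent to the $H^l$ norm in $t$, $r$ and the angles $\omega\in S^2$ (in $x$, if $j=1$). In particular $\sup|f|\ls|f|_3$. The restrictions of $f$ to consecutive cells of a shell differ by $Df/L$. Summing these $O(L)$ differences with the Cauchy--Schwarz inequality gives the first of the bounds
$$
\max_{\text{cells}}|f|_{l-2}\ls n_j^l(f),\qquad \max_{\text{cells}}|f|_{13}\ls L^{1/4}n_j^{14}(f). \eqno(13)
$$
The second follows by interpolation with the trivial bound $|f|_{14}\ls L^{1/2}n_j^{14}(f)$.

Suppose that $Y_1,Y_2$ have weights at most 14, with sum at most 15. Suppose also that at most one contains $D$, and that in this case the other has weight at most 12. Then
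$$
[\,Y_1f_1\cdot Y_2f_2\,]_R\ls\|f_1\|_R\|f_2\|_R . \eqno(14)
$$
Indeed, one factor has weight at most 7. If it has no $D$, it is bounded pointwise by $n_j^{12}$. If it has $D$, its maxima over the cells have $\ell^2$ norm $O(L^{1/2}n_j^{12})$, and (13) bounds the other factor in $L^2$ on each cell. The shift by one period in the Leibniz rule for $D$ changes nothing. The same argument shows that $n_j^{12}$ is an algebra norm, up to a constant, and hence so is $\|\cdot\|_R$. The analytic coefficients in (9) and (10) may therefore be estimated by their power series.

\step{Three linear estimates.}
Put
$$
E(u)=L^{-1/2}\sup_t\|\pa u(t)\|_{L^2}+\sup_RR\,\big[\,|\pa u|+|u|/\rho\,\big]_R .
$$
If $\sum_R\sup_{\text{block }R}(R|\pa H|+|H|)$ is small, then
$$
E(u)\ls L^{-1/2}\|\pa u(0)\|_{L^2}+\sum_RR^2[\Box_Hu]_R . \eqno(15)
$$
This is the local energy estimate of Keel, Smith and Sogge, with the proof of J. Metcalfe and C. Sogge, \emph{SIAM Journal on Mathematical Analysis} {\bf 38}, 188 (2006). One multiplies by $\pa_tu$ and by $\mu(\pa_ru+u/r)$, where $\mu=r/(r+R)$. With $\tilde u=ru$, the second multiplier produces the density
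$$
\tfrac12\mu'(\tilde u_t^2+\tilde u_r^2)+(\mu/r-\mu'/2)|\nabla_\omega u|^2
$$
with respect to $dt\,dr\,d\omega$. Both coefficients are positive, and they are at least $1/(8R)$ for $r\le R$. Hardy's inequality recovers $u$ from $\tilde u_r$. The terms containing $H$ have space-time density $O\big((|\pa H|+|H|/\rho)(|\pa u|+|u|/\rho)^2\big)$. They are absorbed, together with their boundary terms.

Secondly, for $R\ge2$ and each $r\in[R/2,R]$,
$$
\Big(\frac1L\iint\big(r^2|\pa u|^2+|u|^2\big)\,d\omega\,dt\Big)^{1/2}\ls\sum_{|I|\le2}E(Z^Iu)+R^2[\Box u]_R . \eqno(16)
$$
To see this, bound each function of $r$ by its mean on $[R/2,R]$ plus the integral of the modulus of its derivative. For $\iint|u|^2$ this gives $O(LE(u)^2)$, with no other term. The same bound for the rotations of $u$ controls the angular derivatives. For the remaining derivatives use
$$
\frac d{dr}\iint(\tilde u_t^2+\tilde u_r^2)=2\int\tilde u_t\tilde u_r\,d\omega\,\Big|_{\text{initial}}^{\text{final}}+2\iint\tilde u_r\big(r\Box u-r^{-1}\Delta_\omega u\big)
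$$
and the Cauchy--Schwarz inequality.

Thirdly, let $\Box u=F$ with zero data, and set $F=0$ for $t<0$. The retarded kernel has one sign and is invariant under rotations, so Minkowski's inequality gives
$$
\|u(t,r\,\cdot)\|_{L^2(S^2)}\le\frac1{2r}\int_0^\infty r'\int_{|r-r'|}^{r+r'}\|F(t-s,r'\cdot)\|_{L^2(S^2)}\,ds\,dr'. \eqno(17)
$$
The inner interval has length $2\min(r,r')$. Suppose $[F]_R\le AR^{-2}$ for all $R$. Then each block contributes $O(AL^{1/2})$ to $\int r'\|F\|_{L^2(dt\,d\omega)}dr'$. With $\ell(r)=\log(100L/(1+r))$, the left side of (17) is therefore
$$
O\big(AL^{1/2}\ell(r)\big)\ \text{ in }L^2_t,\qquad O\big(A(L/r)^{1/2}\ell(r)\big)\ \text{ in }L^\infty_t. \eqno(18)
$$

\step{Existence of the solution.}
Multiply the data, and $h_1$, by $s\in[0,1]$. Suppose that a smooth solution of (9) exists for $0\le t\le4L$ and satisfies
$$
\|\pa h\|_R\le\Lambda a/R,\qquad \|h\|_R\le\Lambda a/R+\Lambda^3a^2\ell(R). \eqno(19)
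$$
I shall improve both bounds by a factor 2, choosing first $\Lambda$ large, then $\ep$ small, then $L$ large. The set of such $s$ contains 0. It is then open by Cauchy stability, and it is closed because (19) bounds the Sobolev norms that govern continuation. So it contains $s=1$.

Split the solution as $h=h_1+\pa_\alpha v^\alpha+w$, where
$$
\Box v^\alpha=P^\alpha,\qquad \Box w=S .
$$
The data of $w$ are $(w_0,w_1)$, and those of $v$ vanish except for $\pa_tv^0=bh_1$. This agrees with the data of $h$ because $P^0=0$ initially. [Such a use of the divergence form goes back to H\"ormander and to H. Lindblad, \emph{Communications on Pure and Applied Mathematics} {\bf 43}, 445 (1990).]

During the first period, $0\le t\le2\pi$, one has $h=O_*(a^2)$ and $\pa h=O_*(a/L)$. These bounds hold initially, and every lower order term in the equations for the $Z^Ih$ contains a factor $Z^J\pa h$ or $Z^Jh/L$. The usual energy estimate in backward cones of fixed size therefore propagates them. Thus $P=O_*(a^3/L)$ and $S=O_*(a^2/L^2)$ during this period. By (12) and the flat energy estimate,
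$$
\|\pa Z^Iv\|_{L^2}\ls a^3L^{1/2},\qquad \|\pa Z^Iw\|_{L^2}+L\|\pa^2Z^Iw\|_{L^2}\ls a^2L^{1/2}
$$
for $t\le2\pi$. Since $a^2L=\ep^2$, it follows for all $Y$, including those with $D$, that
$$
L^{-1/2}\|\pa Yu(0)\|_{L^2}\ls\ep^2a,\ a^2,\ a\qquad\text{for }u=v,\ w,\ h\text{ respectively}. \eqno(20)
$$

On the whole time interval, (19) and the algebra property give
$$
\|S\|_R+\|N\|_R\ls\Lambda^2a^2R^{-2},\qquad \|P\|_R\ls\|h\|_R\|\pa h\|_R ,
$$
$$
\sum_RR^2\|h\|_R\|\pa h\|_R\ls\Lambda^2a^2\log L+\Lambda^4a^3L\le\ep a. \eqno(21)
$$
Apply (15), with $H=0$, to $Yv$ up to weight 14, and (16) up to weight 12. This yields
$$
\|\pa v\|_R\ls\ep a/R. \eqno(22)
$$
Next, $Yw$ is the sum of a free wave and a retarded wave. The latter obeys (18) with $A=\Lambda^2a^2$. The former has $E\ls a^2$. It is controlled by the bound on $\iint|u|^2$ above and by the inequality $\|u(t,r\,\cdot)\|_{L^2(S^2)}\ls r^{-1/2}\|\pa u(t)\|_{L^2}$. Using Sobolev's inequality on the shells at fixed $t$ for the pointwise bound, one obtains
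$$
\|w\|_R\ls\Lambda^2a^2\ell(R),\qquad |Dw|\ls\Lambda^2a^2(L/\rho)^{1/2}\ell(r). \eqno(23)
$$
Together, (22) and (23) improve the second bound in (19).

For the first bound, apply (15) to $Yh$. Its smallness condition holds, since by (19) the sum in question is $O(\Lambda^3a\log L)$. Now $\Box_HYh$ consists of $YN$ and of commutator terms $Y_1H\cdot Y_2\pa h$. All of these are covered by (14) and (21), and contribute $O(\ep a)$, except for
$$
DH\cdot(\pa^2Z^Ih)(t+2\pi),\qquad |I|=12 .
$$
Here $|DH|\ls|h|+|Dw|+|D(h_1+\pa_\alpha v^\alpha)|$. By (19) and (23), the first two terms contribute $O(\Lambda^4(a^2\log L+a^3L))$ to the sum in (15). For the third, its maxima over the cells of a shell have $\ell^2$ norm $O(L^{1/2}a/R)$, and the second bound of (13) applies to the other factor. Its contribution is $O(\Lambda a^2L^{1/4}\log L)$. Both contributions are $O(\ep a)$.

Hence $E(Yh)\ls a$ up to weight 14. Up to weight 12, the identity $\Box h=N-H\pa^2h$, with (14) and (21), gives $R^2[\Box Yh]_R\ls\ep a$. Then (16) gives $\|\pa h\|_R\ls a/R$, with a constant independent of $\Lambda$. This improves the first bound in (19).

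The solution therefore exists, and it is a vacuum metric for $|t-3L|+r\le L$. With $\Lambda$ now fixed, one has for $|I|\le7$
$$
|Z^I\pa h|\ls a/\rho,\qquad |Z^I(h-h_1)|\ls\ep a/\rho+a^2\log L. \eqno(24)
$$

\step{The mean force.}
Fix a point $\mathbf x=(0,0,z)$ of the axis, so that $\rho=1+|z|$, and let $|t-3L|\le2L/3$. The symbol $o(\cdot)$ refers to $L\to\infty$ at fixed $\ep$ and $z$, uniformly in $t$. Constants in $O(\cdot)$ do not depend on $z$. Let $\av{\cdot}_M$ be the mean over the $M$ periods centred at $t$. The values needed are $M=1$ and $M=M_*=\lfloor L^{1/8}\rfloor$.

The mean $\av{\pa_tf}_M$ is a sum of $M$ values of $Df$ from distinct cells, divided by $2\pi ML$. Hence, on the block $R$,
$$
|\av{\pa_tf}_M|\ls(ML)^{-1/2}\|f\|_R . \eqno(25)
$$
Average the identity $\Delta h=\Box h+\pa_t^2h$, invert $\Delta$, and apply (25) to $f=\pa_th$. This gives
$$
\av{\pa_ih}_M=\frac1{4\pi}\int\frac{(\mathbf x-\mathbf x')_i}{|\mathbf x-\mathbf x'|^3}\,\av{\Box h}_M\,d^3x'+O\big(\ep^{-1}M^{-1/2}a^2\log L\big). \eqno(26)
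$$
By (9) and (24), $|\Box h|\ls a^2\rho^{-2}+a^3\rho^{-1}\log L$ everywhere. Also $\int|\mathbf x-\mathbf x'|^{-2}\rho(\mathbf x')^{-2}d^3x'\ls1/\rho$. So, for all four derivatives,
$$
\av{\pa h}_1=O(\ep^{-1}a^2\log L),\qquad \av{\pa h}_{M_*}=O(a^2/\rho)+o(a^2). \eqno(27)
$$

The component $h_{00}$ can be computed. For the metric $\eta+a\cos t\,\Theta$ one has $g_{00}=-1$, $\Gamma_\mu=O(a^2)$ and $\Ric_{00}=-\pa_t\,\mathrm{tr}K-|K|^2$, where $K=-\frac12a\sin t\,\Theta$. By (8), the quadratic part of $Q_{00}$ for this metric has mean $-a^2|\Theta|^2/4$ over a period. Then (11) and (24) give, for $r\le L/4$,
$$
\av{\Box h_{00}}_M=-\tfrac14a^2|\Theta|^2+O\big(\ep a^2\rho^{-2}+a^3\rho^{-1}\log L\big).
$$
The region $r\ge L/4$ contributes $o(a^2)$ to (26). Therefore
$$
\av{\tfrac12\pa_3h_{00}-\pa_th_{03}}_{M_*}=a^2\big(\Phi'(z)+O(\ep/\rho)+o(1)\big), \eqno(28)
$$
where
$$
\Phi(z)=\frac1{32\pi}\int\Big(\frac1{|\mathbf x-\mathbf x'|}-\frac1{|\mathbf x'|}\Big)|\Theta(\mathbf x')|^2\,d^3x' .
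$$
This function does not depend on $\ep$ or $L$, and $|\Phi'(z)|\ls1/\rho$. Since $|\Theta|\ls1/\rho$,
$$
\Phi(z)=-\frac1{32\pi}\int_{r<2|z|}\frac{|\Theta|^2}r\,d^3x+O(1).
$$
By the asymptotic form of $\Theta$ this tends to $-\infty$ as $z\to-\infty$. So there is a point $z_+<0$ with $\Phi'(z_+)>0$.

\step{The towed geodesic.}
The reflections $x_1\to-x_1$ and $x_2\to-x_2$ preserve the data, so they are isometries of the solution. Their fixed plane $x_1=x_2=0$ is totally geodesic. Its geodesics $x_3=\zeta(t)$ obey
$$
\zeta''=F(t,\zeta,\zeta')\equiv\big(\zeta'\,\Gamma^0_{\alpha\beta}-\Gamma^3_{\alpha\beta}\big)X^\alpha X^\beta,\qquad X=(1,0,0,\zeta').
$$
In the coordinates $x$ the metric is $\Omega^2(\eta+\mathcal Mh)$. The linear map $\mathcal M$ depends smoothly on $\ep^3x/L$ and is the identity at $x=0$. By (24), $F$ and its first derivatives in $\zeta,\zeta'$ are $O(a/\rho)$ for $|\zeta-z|\le1$ and $|\zeta'|\le\frac12$. The wave $a\cos t\,\Theta$ has no time components, so (11) and (24) give
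$$
F(t,z,0)=F_1(t)-\pa_3\log\Omega+O(\ep a^2/\rho)+o(a^2),\qquad |F_1|\ls\ep a/\rho. \eqno(29)
$$
Here $F_1=\frac12\pa_3h_{00}-\pa_th_{03}+c(t)\cdot\pa h$, with $|c|\ls\ep^3$ and $|c'|\ls1/L$. By (27) and (28),
$$
\av{F_1}_1=O(\ep^{-1}a^2\log L),\qquad \av{F_1}_{M_*}=a^2\big(\Phi'(z)+O(\ep/\rho)+o(1)\big).
$$
The inertial force $\pa_3\log\Omega$ lies between $\ep a^2$ and $3\ep a^2$.

The oscillating part of the force can be removed by a small displacement. Let $T_M$ be convolution in $t$ with $-(\pi M-|t|)_+^2/(4\pi M)$. Then
$$
(T_Mf)''=f-\av f_M,\qquad |T_Mf|+|(T_Mf)'|\ls M^2\sup|f| .
$$
Put $\xi_1=T_1F_1$, so that $|\xi_1|+|\xi_1'|\ls\ep a/\rho$. By (29),
$$
F_2\equiv F(t,z+\xi_1,\xi_1')-\xi_1''=\av{F_1}_1-\pa_3\log\Omega+O(\ep a^2/\rho)+o(a^2).
$$
Put $\xi_2=T_{M_*}F_2$, so that $|\xi_2|+|\xi_2'|\ls\ep^{-1}L^{1/4}a^2\log L=o(a)$. For $|t-3L|\le L/2$, the curve $\zeta_z=z+\xi_1+\xi_2$ then satisfies $F(t,\zeta_z,\zeta_z')-\zeta_z''=\av{F_2}_{M_*}+o(a^2)$. The two averages commute, so
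$$
F(t,\zeta_z,\zeta_z')-\zeta_z''=a^2\big(\Phi'(z)+O(\ep/\rho)+o(1)\big)-\av{\pa_3\log\Omega}_{M_*}. \eqno(30)
$$
Choose $\ep$ so small that (30) is positive at $z=z_+$ for large $L$. Then choose $z_-<z_+$, with $|z_-|$ a large multiple of $1/\ep$, so that (30) is negative at $z=z_-$.

Now use the classical theorem on lower and upper solutions [C. De Coster and P. Habets, \emph{Two-Point Boundary Value Problems: Lower and Upper Solutions} (Elsevier, 2006)]. It states that if $F$ is continuous and bounded, and $\zeta_-\le\zeta_+$ are $C^2$ functions on a compact interval with
$$
\zeta_-''\ge F(t,\zeta_-,\zeta_-'),\qquad \zeta_+''\le F(t,\zeta_+,\zeta_+'),
$$
then $\zeta''=F(t,\zeta,\zeta')$ has a solution that lies between them. Apply it to $\zeta_\pm=\zeta_{z_\pm}$, with the last argument of $F$ truncated to $[-\frac12,\frac12]$. The solution is bounded independently of $L$, and $|\zeta''|\ls a$. Interpolation gives $\sup|\zeta'|\to0$. The truncation is thus inactive, and $\zeta$ is a timelike geodesic for $|t-3L|\le L/2$.

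\step{The limit.}
Finally divide the coordinates $y$ by $L$ and the metric by $L^2$. The conformal map becomes independent of $L$, and the region $|t-3L|+r<L$ becomes a fixed open set $U$. The geodesics converge in $C^1$ to a segment of the hyperbola of acceleration $2\ep^3$. By (24), $|g-\eta|\ls a\to0$, and for $p>3$
$$
\int_U|\pa g|^p\ls L^{p-4}\cdot L\,a^p\int\rho^{-p}\,d^3x\ls\ep^pL^{p/2-3}.
$$
This is bounded for $p=6$ and tends to zero for $3<p<6$. Smaller $p$ follow by H\"older's inequality, and Theorem 3 is proved. \hfill$\square$

\medskip
Lanczos' conclusion, that the field equations make matter follow the geodesics of the external field, thus holds for freely falling matter without his static condition and without a surface around the particle. On the scale of Sobolev spaces its range is exactly $p>6$. At $p=6$, gravitational waves that leave no trace in the limiting metric can still accelerate a free particle.

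\end{document}
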